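\documentclass[11pt]{article}
\usepackage[letterpaper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist{itemsep=1pt,topsep=3pt,parsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\tilde{\mathcal{O}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tP}{\tilde{P}}
\newcommand{\tF}{\tilde{F}}
\newcommand{\tQ}{\tilde{Q}}
\newcommand{\pto}{\stackrel{p}{\to}}
\newcommand{\compute}{\mathsf{compute}}
\newcommand{\complete}{\mathsf{complete}}
\newcommand{\update}{\mathsf{update}}
\newcommand{\finalize}{\mathsf{finalize}}
\newcommand{\prefix}{\mathsf{prefix}}
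\newcommand{\ed}{\mathrm{ed}}

\title{Stochastic and Error-Correcting Parsing:\\ Matrix Multiplication Time on Almost All Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a stochastic context-free grammar and a string of length $n$, \emph{stochastic parsing} asks for the probability of the string and for the posterior distribution of its parse trees. The inside--outside algorithm needs $\Oh(n^3)$ floating-point operations. Valiant's faster parser does not help directly, because the probabilities span an exponential range, and in the worst case they encode weighted triangle problems.

We show that this obstacle is confined to strings that the grammar almost never generates. For every grammar of size $g$, a deterministic parser running in $\Ot(gn^{\omega+o(1)}\log\frac1\delta)$ time computes probabilities whose errors, summed over \emph{all} strings of length $n$, are at most $\delta$. It also computes all posterior marginals and samples parse trees. For any fixed grammar and a random string of length $n$ drawn from it, this solves stochastic parsing to inverse-polynomial accuracy in $n^{\omega+o(1)}\le n^{2.25+o(1)}$ time. In the same time, with probability $0.99$, we find a parse that scores at least as well as the one that generated the string, and we repair a randomly corrupted string with no more edits than the noise made.

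The same running time on every string would find minimum-weight triangles in $m^{2.75+o(1)}$ time. Worst-case $(1+\eps)$-approximation of language edit distance in $n^{\omega+o(1)}$ time remains open.
\end{abstract}

\section{Introduction}

A grammar is often used as a model of data that fits it only ambiguously or imperfectly, and one then attaches numbers to its productions. If the numbers are costs, we obtain \emph{scored parsing}, which includes the language edit distance problem of Aho and Peterson~\cite{AP72}. If they are probabilities, we obtain a \emph{stochastic grammar}. The basic tasks are then to compute the probability of a string, the posterior probability of each constituent, and a plausible parse tree. The CYK dynamic program handles all of these in cubic time. Its stochastic version is the inside--outside algorithm~\cite{Bak79,LY90}.

Without the numbers, Valiant~\cite{Val75} parses in $n^{\omega+o(1)}$ time, where $\omega\le 9/4$~\cite{OAI26} is the exponent of matrix multiplication. None of the weighted problems is known to be that fast. Saha~\cite{Sah15} announced a $(1+\eps)$-approximation in this time, but the note of Kociumaka and Saha~\cite{KS} that replaces her paper obtains $\Ot(\eps^{-2}n^{2.491})$. These papers also reduce all-pairs shortest paths to finding the most likely parse. Valiant's algorithm does compute string probabilities with $n^{\omega+o(1)}$ exact arithmetic operations, but on numbers with $\Theta(n)$ bits, which is slower than CYK. Floating point does not repair this: fast matrix multiplication subtracts, and so it loses the small entries of a product.

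A stochastic grammar comes with its own distribution on inputs. We ask whether the gap between weighted and unweighted parsing persists under that distribution.

\medskip\noindent{\bf Upper Bound.}
We show that for stochastic parsing it does not, whatever the grammar. Our parser takes $\Ot(gn^{\omega+o(1)}\log\frac1\delta)$ time, never overestimates, and loses total probability at most $\delta$ over all strings of length $n$ (Theorem~\ref{thm:main}). Typical strings have exponentially small probability, yet arithmetic on $\Oh(\log n)$ significant bits determines that probability to relative error $n^{-c}$. No assumption is made on ambiguity, on the shape of the parse trees, or on the smallest production probability. For a fixed grammar, the guarantee holds conditioned on the length $n$, however unlikely that length is (Theorem~\ref{thm:fixed}).

The parser also samples from the posterior. Hence it matches the score of the generating tree for any scoring function (Theorem~\ref{thm:score}). In particular, it corrects random insertions, deletions and substitutions using at most as many edits as occurred (Corollary~\ref{cor:led}).

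The idea is as follows. Valiant's parser multiplies blocks whose rows are the starting positions $i$ in an interval ending at $r$. We divide row $i$ by the probability of the part $X[i\dd r)$ that has already been read. Each row then becomes a \emph{prediction}, that is, a sub-probability distribution on the continuations of the string. We rescale the other two indices so that all entries are at most $1$, and keep $b$ bits. This destroys a term only if another row predicted the continuation about $2^b$ times better. For the row used by the generating tree this is very unlikely, because its prediction is the true conditional distribution. The divisors are themselves computed from truncated values, and one tree passes through many truncations. We handle both difficulties by summing the losses over all strings at once.

\medskip\noindent{\bf Lower Bound.}
Some restriction on the strings is needed, barring a large improvement for weighted triangles. A factor-$2$ approximation of the probability of every string in $\Ot(gn^\tau)$ time finds a minimum-weight triangle in an $m$-vertex graph in $\Ot(m^{2+\tau/3})$ time (Proposition~\ref{prp:lb}). This is a direct adaptation of the reductions in~\cite{Lee02,KS}.

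We do not improve any worst-case bound for scored parsing or language edit distance. Our guarantee for these two problems compares the output with the generating tree, which need not be optimal. Whether they admit a $(1+\eps)$-approximation in $n^{\omega+o(1)}$ time on every input remains open.

\subsection{Related Works}

Exact language edit distance became truly subcubic in~\cite{BGSV19} and now takes $n^{(3+\omega)/2+o(1)}$ time~\cite{CDXZ22}. Alman and Vassilevska Williams~\cite{AV26} recently gave a truly subcubic algorithm for the general $(\min,+)$ product, and hence for scored parsing. The exponents in that work and in the follow-ups~\cite{SY26,EZ26} exceed $2.99$. Lee~\cite{Lee02} and Abboud, Backurs and Vassilevska Williams~\cite{ABV15} relate unweighted parsing to matrix multiplication and clique detection.

Our ingredients have a long history. Bened\'i and S\'anchez~\cite{BS07} gave a stochastic version of Valiant's algorithm. Prefix probabilities were computed by Jelinek and Lafferty~\cite{JL91} and by Stolcke~\cite{Sto95}, and pruning a chart by such quantities is a standard heuristic~\cite{Sto95,Goo97}. Fast matrix multiplication is stable normwise~\cite{DDHK07}, and diagonal scaling is a known way to improve its accuracy~\cite{BBDLS16}. The outside pass is the reverse of the inside pass~\cite{Eis16}. That no predictor beats the true distribution by much is the familiar consequence of Markov's inequality used in data compression. What is new, to our knowledge, is a scaling that is available in Valiant's order of computation, together with the proof that logarithmic precision then suffices for every grammar.

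\section{Preliminaries}

A \emph{weighted grammar} $\G$ has a start symbol $S$, an alphabet $\Sigma$, and productions $A\pto BC$ and $A\pto a$. Here $A,B,C$ are nonterminals, $a\in\Sigma$, and $p\ge0$ is the weight. Distinct productions may have the same two sides. The \emph{size} $g$ is the number of productions, and every symbol occurs in one of them. The grammar is \emph{stochastic} if, for each nonterminal, the weights of its productions sum to at most $1$.

The weight $P(T)$ of a parse tree $T$ is the product of the weights of its productions. Let $P_A(X)$ be the total weight of the trees with root $A$ and yield $X$, and put
\[
P(X)=P_S(X),\qquad Z_A(\ell)=\sum_{X\in\Sigma^\ell}P_A(X).
\]
If $P(X)>0$, the \emph{posterior} on the parse trees of $X$ is $\mu_X(T)=P(T)/P(X)$. The \emph{marginal} of $(A,i,j)$ is the posterior probability that a node labeled $A$ spans the positions $[i\dd j)$.

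\begin{problem}[Stochastic Parsing]
Given $\G$ and $X\in\Sigma^n$, compute $P(X)$ and all the marginals, and sample from $\mu_X$.
\end{problem}

We use a word RAM with $\Theta(\log(gn))$-bit words and store a number as an integer times a power of two. The notation $\Ot$ hides factors polynomial in $\log(gn)$ and in the logarithm of the working precision. An exponent $\omega+o(1)$ means $\omega+\eta$ for any fixed $\eta>0$. The parser accesses a weight $p$ only through a non-negative multiple of $2^{-b}$ in $[p-2^{1-b},p]$, where $b=\Oh(\log(gn/\delta))$. We assume that these approximations are given.

\begin{theorem}\label{thm:main}
Given a stochastic grammar of size $g$, a string $X\in\Sigma^n$, and $\delta\in(0,\frac12]$, a deterministic algorithm computes in $\Ot(gn^{\omega+o(1)}\log\frac1\delta)$ time a number $\tP(X)\in[0,P(X)]$ such that
\[
\sum_{X\in\Sigma^n}\bigl(P(X)-\tP(X)\bigr)\le\delta .
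\]
Write $\Delta(X)=1-\tP(X)/P(X)$ when $P(X)>0$. If $\tP(X)>0$, then within the same time the algorithm
\begin{enumerate}[label=(\alph*)]
\item builds a sampler of parse trees of $X$, with total variation distance at most $\Delta(X)$ from $\mu_X$ and expected time $\Ot(n(n+g)\log\frac1\delta)$ per sample;
\item computes all the marginals with additive error at most $\Delta(X)+\delta$.
\end{enumerate}
\end{theorem}

If $X$ is drawn from $\Sigma^n$ with probability $P(X)/Z_S(n)$, the theorem gives
\begin{equation}\label{eq:mean}
\mathbb{E}[\Delta(X)]\le\delta/Z_S(n).
\end{equation}
The quantity $Z_S(n)$ can be exponentially small, but for a fixed grammar this does not matter.

\begin{theorem}\label{thm:fixed}
Fix a weighted grammar with rational weights and a constant $c>0$. Suppose $Z_S(n)>0$, and draw $X\in\Sigma^n$ with probability proportional to $P(X)$. A deterministic $n^{\omega+o(1)}$-time algorithm, with probability at least $1-n^{-c}$ over $X$, computes $P(X)$ with relative error $n^{-c}$, all the marginals with additive error $n^{-c}$, and a sampler within total variation distance $n^{-c}$ of $\mu_X$.
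\end{theorem}

\subsection{Random Parse Trees}

A stochastic grammar defines a random, possibly infinite, tree. Each node independently chooses a production with probability equal to its weight, and chooses none with the remaining probability. In particular,
\begin{equation}\label{eq:mass}
\sum_{\ell\ge1}Z_A(\ell)\le1\qquad\text{for every }A.
\end{equation}
A \emph{context} is a parse tree rooted at $S$ in which one nonterminal node, the \emph{slot}, is left unexpanded. Its weight is the probability that the random tree extends it.

\begin{lemma}\label{lem:context}
In a stochastic grammar, the contexts with exactly $u$ terminals to the left of the slot and exactly $v$ to the right have total weight at most $1$.
\end{lemma}
\begin{proof}
It suffices to show that no tree extends two such contexts. If a tree extends two contexts with the same slot, they are equal. If one slot is a proper descendant of the other, the lower context has more terminals. Otherwise one slot lies to the left of the other. The context of the right slot then contains the whole subtree at the left slot, so it has more terminals on its left.
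\end{proof}

\begin{lemma}\label{lem:round}
If every weight of a stochastic grammar is lowered by at most $2^{1-b}$, then the total weight of the parse trees with $n$ leaves drops by at most $2gn^22^{-b}$.
\end{lemma}
\begin{proof}
The weight of a tree drops by at most $2^{1-b}\sum_v\prod_{u\ne v}p_u$, where $u,v$ range over its nonterminal nodes and $p_u$ is the original weight used at $u$. Sum over all trees, grouping the terms by the span of $v$ and the production at $v$. There are at most $gn^2$ groups. In each group, the contexts contribute a factor of at most $1$ by Lemma~\ref{lem:context}, and so do the subtrees below $v$ by~\eqref{eq:mass}.
\end{proof}

\section{CYK Parser}

Fix $X\in\Sigma^n$, and let $M_A[i,j]=P_A(X[i\dd j))$ for $0\le i<j\le n$. Then $M_A[i,i+1]$ is the total weight of the productions $A\to X[i]$, and
\begin{equation}\label{eq:cyk}
M_A[i,j]=\sum_{A\pto BC}p\sum_{k=i+1}^{j-1}M_B[i,k]\,M_C[k,j]\qquad\text{for }j-i\ge2.
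\end{equation}
The \emph{outside weight} $O_A[i,j]$ is the total weight of the contexts with yield $X[0\dd i)\,A\,X[j\dd n)$. It does not depend on $X[i\dd j)$. A parse tree has $2n-1$ nonterminal nodes, so
\begin{equation}\label{eq:count}
\sum_{A,i,j}O_A[i,j]\,M_A[i,j]=(2n-1)P(X).
\end{equation}
Our parser evaluates~\eqref{eq:cyk} with downward errors. The outside weights, which appear only in the analysis, describe how these errors reach the root.

\begin{lemma}\label{lem:propagate}
Let $U_A[i,j]\ge0$ satisfy $U_A[i,i+1]=M_A[i,i+1]$. Suppose that, for $j-i\ge2$, the \emph{local losses}
\[
L_A[i,j]=\sum_{A\pto BC}p\sum_{k=i+1}^{j-1}U_B[i,k]\,U_C[k,j]\;-\;U_A[i,j]
\]
are non-negative. Then $U_A\le M_A$ entrywise, and
\[
P(X)-U_S[0,n]\le\sum_{A}\sum_{j-i\ge2}O_A[i,j]\,L_A[i,j].
\]
\end{lemma}
\begin{proof}
The first claim follows by induction on $j-i$. Put $D_A=M_A-U_A$. For $j-i\ge2$,
\[
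D_A[i,j]\le L_A[i,j]+\sum_{A\pto BC}p\sum_k\bigl(D_B[i,k]M_C[k,j]+M_B[i,k]D_C[k,j]\bigr).
\]
Substitute this inequality into itself, starting from $D_S[0,n]$. The coefficient of $L_A[i,j]$ is a sum over paths from the root to $(A,i,j)$, in which every sibling of the path is summed over all its subtrees. This is $O_A[i,j]$.
\end{proof}

\section{Valiant's Parser}

We need only the order in which Valiant's parser works, in the formulation of Okhotin~\cite{Okh14} that is also used in~\cite{KS}.

\subsection{Notation}

Let $N$ be the least power of two exceeding $n$. A \emph{dyadic interval} is a set $[s2^\ell\dd(s+1)2^\ell)\subseteq[0\dd N)$. If $I$ is dyadic and $|I|>1$, its left and right halves are $I_L$ and $I_R$. Entries with an index above $n$ are zero and are skipped. The \emph{gap} of two intervals is the set of positions strictly between them.

\subsection{Implementation}

The parser calls $\compute([0\dd N))$. The subroutines $\prefix$, $\update$ and $\finalize$ are specified in Section~\ref{sec:parser}.

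\begin{description}
\item[$\compute(I)$:] If $|I|>1$, call $\compute(I_L)$, $\compute(I_R)$ and $\complete(I_L,I_R)$. Then, if $I\subseteq[0\dd n)$, call $\prefix(I)$.
\item[$\complete(I,J)$:] If $I=\{i\}$ and $J=\{j\}$, call $\finalize(i,j)$. Otherwise make the following calls in order.
\begin{enumerate}
\item $\complete(I_R,J_L)$;
\item $\update(I_L,I_R,J_L)$, $\update(I_R,J_L,J_R)$;
\item $\complete(I_L,J_L)$, $\complete(I_R,J_R)$;
\item $\update(I_L,J_L,J_R)$, $\update(I_L,I_R,J_R)$;
\item $\complete(I_L,J_R)$.
\end{enumerate}
\end{description}

\subsection{Correctness}

\begin{lemma}\label{lem:schedule}
The schedule has the following properties.
\begin{enumerate}[label=(\alph*)]
\item Each pair $i<j$ is finalized once. Each triple $i<k<j$ belongs to $I\times K\times J$ for exactly one call $\update(I,K,J)$.
\item When $\update(I,K,J)$ is called, $\compute(I)$ has returned, all pairs in $I\times K$ and $K\times J$ are finalized, and no pair in $I\times J$ is.
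\item There are $\Oh((n/m)^2)$ calls to $\update$ on intervals of length $m$, and each pair $(i,j)$ belongs to $I\times J$ for $\Oh(\log n)$ calls.
\end{enumerate}
\end{lemma}
\begin{proof}
We maintain the following invariant at the start of $\complete(I,J)$. Both $\compute(I)$ and $\compute(J)$ have returned, and no pair in $I\times J$ is finalized. The triples with $(i,j)\in I\times J$ processed so far are those with $k$ in the gap $G$ of $I$ and $J$, each once.

The invariant holds for the calls made by $\compute$, where $G$ is empty. The four recursive calls have gaps $G$, $I_R\cup G$, $G\cup J_L$ and $I_R\cup G\cup J_L$, and the updates preceding them add exactly the missing positions. Each update reads blocks that lie inside $I\times I$ or $J\times J$, or that were completed in an earlier line. This proves (a) and (b). For (c), each pair of dyadic intervals of equal length is the target of at most two updates.
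\end{proof}

\section{Rescaled Parser}\label{sec:parser}

Set $b=\lceil\log_2(40gn^4/\delta)\rceil$ and replace each weight by its approximation, a multiple of $2^{-b}$. The grammar remains stochastic. Until the proof of Theorem~\ref{thm:main}, all notation refers to this rounded grammar.

For $x>0$, let $\langle x\rangle$ be the least integer power of two that is at least $x$, and let $\langle0\rangle=0$. Thus $x\le\langle x\rangle\le2x$. Write $\lfloor x\rfloor_b=2^{-b}\lfloor2^bx\rfloor$. A quotient with denominator zero is defined to be zero.

\subsection{Implementation}

The parser computes matrices $U_A$ and returns $\tP(X)=U_S[0,n]$.

\paragraph{$\prefix(I)$.}
Let $r=\max I$, and put $R_A(r)=1$ for all $A$. For $i=r-1,\ldots,\min I$, define $R_A(i)=R^n_A(i)$, where $R^0_A(i)=0$ and
\begin{equation}\label{eq:prefix}
R^{t+1}_A(i)=\sum_{A\pto BC}p\Bigl(R^t_B(i)+\sum_{k=i+1}^{r}U_B[i,k]\,R_C(k)\Bigr).
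\end{equation}
These values are non-decreasing in $t$. Informally, $R_A(i)$ is the probability, as seen through the truncated matrices, that the yield of $A$ starts with $X[i\dd r)$ and then continues.

Evaluating~\eqref{eq:prefix} takes $\Oh(gn|I|)$ operations, since the inner sum does not depend on $t$. Each operation is an addition of non-negative numbers or a multiplication by an exactly known one. Rounding every operation up to $\Oh(\log(gn))$ significant bits therefore inflates the results by a factor of at most $2$. Applying $\langle\cdot\rangle$, we store numbers $\rho^I_A(i)$, each zero or a power of two, with
\begin{equation}\label{eq:rho}
R_A(i)\le\rho^I_A(i)\le4R_A(i).
\end{equation}

\paragraph{$\update(I,K,J)$.}
For each production $e=(A\pto BC)$, define the following for $i\in I$, $k\in K$ and $j\in J$:
\begin{align*}
\rho_i&=\rho^I_B(i), &
\kappa_k&=\Bigl\langle\max_{i\in I}\frac{U_B[i,k]}{\rho_i}\Bigr\rangle, &
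\gamma_j&=\Bigl\langle\max_{k\in K}\kappa_kU_C[k,j]\Bigr\rangle,\\
\tF[i,k]&=\Bigl\lfloor\frac{U_B[i,k]}{\rho_i\kappa_k}\Bigr\rfloor_b, &
\tQ[k,j]&=\Bigl\lfloor\frac{\kappa_kU_C[k,j]}{\gamma_j}\Bigr\rfloor_b .
\end{align*}
The entries of $\tF$ and $\tQ$ are multiples of $2^{-b}$ in $[0,1]$. Compute $\tF\tQ$ exactly, by fast multiplication of integer matrices. Record $p\rho_i\gamma_j(\tF\tQ)[i,j]$ as a \emph{contribution} to $(A,i,j)$. It is the sum over $k\in K$ of the \emph{terms}
\[
t_e(i,k,j)=p\,\rho_i\gamma_j\,\tF[i,k]\,\tQ[k,j].
\]

\paragraph{$\finalize(i,j)$.}
If $j=i+1$, set $U_A[i,j]=M_A[i,j]$ for all $A$. Otherwise, for each $A$, discard the contributions to $(A,i,j)$ that are less than $2^{-b}$ times the largest one. Let $U_A[i,j]$ be the exact sum of the others.

\subsection{Correctness}

Every term satisfies
\begin{equation}\label{eq:term}
0\le t_e(i,k,j)\le p\,U_B[i,k]\,U_C[k,j].
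\end{equation}
By Lemma~\ref{lem:schedule}, the local losses are therefore non-negative. Hence Lemma~\ref{lem:propagate} applies, and $U_A\le M_A$.

Observe also that $\compute(I)$ reads only $X[\min I\dd\max I)$. In particular, for $r=\max I$, the prefix $X[0\dd r)$ determines $U_A[i,k]$, $R_A(i)$ and $\rho^I_A(i)$ for all $i,k\in I$. Below, a sum indexed by $X[u\dd v)$ ranges over all values in $\Sigma^{v-u}$ of that part of the string.

The first lemma says that a row divided by $R_A(i)$ is a prediction. This holds for every prefix, even where truncation has made $R_A(i)$ much smaller than the true prefix probability.

\begin{lemma}\label{lem:predict}
Let $I\subseteq[0\dd n)$ be dyadic, let $r=\max I$, and fix $X[0\dd r)$. For $i\in I$ and $k\in(r\dd n]$ there are functions $H_A[i,k]$ of $X[r\dd k)$ alone such that $U_A[i,k]\le H_A[i,k]$ for every $X$ with the given prefix, and
\[
\sum_{k=r+1}^{n}\ \sum_{X[r\dd k)}H_A[i,k]\le R_A(i).
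\]
In particular, $\rho^I_A(i)=0$ implies $U_A[i,k]=0$.
\end{lemma}
\begin{proof}
Put $H_A[r,k]=M_A[r,k]$, and for $i<r$ put
\[
H_A[i,k]=\sum_{A\pto BC}p\Bigl(\sum_{m=i+1}^{r}U_B[i,m]\,H_C[m,k]+\sum_{m=r+1}^{k-1}H_B[i,m]\,M_C[m,k]\Bigr).
\]
The numbers $U_B[i,m]$ with $m\le r$ are fixed, so $H_A[i,k]$ depends only on $X[r\dd k)$. Induction on $k-i$, using~\eqref{eq:term} and $U\le M$, gives $U_A[i,k]\le H_A[i,k]$.

For $0\le t\le n-r$, let $h^t_A(i)=\sum_{k=r+1}^{r+t}\sum_{X[r\dd k)}H_A[i,k]$. By~\eqref{eq:mass}, $h^t_A(r)\le1=R_A(r)$. For $i<r$, sum the definition of $H$, and apply~\eqref{eq:mass} to the factor $M_C[m,k]$. This yields
\[
h^{t+1}_A(i)\le\sum_{A\pto BC}p\Bigl(\sum_{m=i+1}^{r}U_B[i,m]\,h^{t+1}_C(m)+h^t_B(i)\Bigr).
\]
Compare this with~\eqref{eq:prefix}. Downward induction on $i$, with an inner induction on $t$, shows that $h^t_A(i)\le R^t_A(i)\le R_A(i)$.
\end{proof}

The second lemma bounds the total mass of the divisors.

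\begin{lemma}\label{lem:row}
For $I$ and $r$ as above and $i\in I$, there is a function $R^*_A(i)$ of $X[i\dd r)$ alone such that $R_A(i)\le R^*_A(i)$ and $\sum_{X[i\dd r)}R^*_A(i)\le1$.
\end{lemma}
\begin{proof}
Define $R^{*t}_A$ and $R^*_A$ by~\eqref{eq:prefix} with $M$ in place of $U$. Then $R_A(i)\le R^*_A(i)$. Let $\tau_A(\ell)=1-\sum_{m\le\ell}Z_A(m)$, which lies in $[0,1]$. Since the grammar is stochastic, for $\ell\ge1$ we have
\begin{align*}
\tau_A(\ell)&\ge\sum_{A\pto BC}p\Bigl(1-\sum_{m+m'\le\ell}Z_B(m)Z_C(m')\Bigr)\\
&=\sum_{A\pto BC}p\Bigl(\tau_B(\ell)+\sum_{m=1}^{\ell}Z_B(m)\,\tau_C(\ell-m)\Bigr).
\end{align*}
Summing the recurrence for $R^*$ over $X[i\dd r)$ gives a recurrence of the same form, with $\ell=r-i$. Since $\tau_A(0)=1=R^*_A(r)$, induction on $\ell$ and then on $t$ gives $\sum_{X[i\dd r)}R^{*t}_A(i)\le\tau_A(r-i)\le1$.
\end{proof}

Together, these lemmas bound the scale at which an entry is truncated, summed over all strings.

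\begin{lemma}\label{lem:scale}
Consider a call $\update(I,K,J)$, a production $A\pto BC$, and $(i,j)\in I\times J$ with $j\le n$. For every fixed $X[0\dd i)$ and $X[j\dd n)$,
\[
\sum_{X[i\dd j)}\rho_i\gamma_j\le16|I|.
\]
\end{lemma}
\begin{proof}
Let $r=\max I$, and first fix $X[0\dd r)$. This fixes $\rho_{i'}$ for all $i'\in I$. By the definitions of $\kappa$ and $\gamma$ and by Lemma~\ref{lem:predict},
\[
\gamma_j\le4\max_{i'\in I,\,k\in K}\frac{U_B[i',k]\,U_C[k,j]}{\rho_{i'}}
\le4\sum_{i'\in I}\sum_{k\in K}\frac{H_B[i',k]\,M_C[k,j]}{\rho_{i'}}.
\]
In each summand, the factor $H_B$ depends on $X[r\dd k)$ and the factor $M_C$ on $X[k\dd j)$. Summing the latter over $X[k\dd j)$ gives at most $1$. Summing the former over $k$ and $X[r\dd k)$ gives at most $R_B(i')\le\rho_{i'}$. Hence $\sum_{X[r\dd j)}\gamma_j\le4|I|$.

Now sum over $X[i\dd r)$. By~\eqref{eq:rho} and Lemma~\ref{lem:row}, $\sum_{X[i\dd r)}\rho_i\le4$.
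\end{proof}

\begin{proposition}\label{prp:loss}
For the rounded grammar, $\sum_{X\in\Sigma^n}(P(X)-U_S[0,n])\le(32n^4+2gn^2)\,2^{-b}$.
\end{proposition}
\begin{proof}
We first show that every term satisfies
\[
p\,U_B[i,k]U_C[k,j]-t_e(i,k,j)\le2^{1-b}\,p\,\rho_i\gamma_j .
\]
If $\rho_i$, $\kappa_k$ and $\gamma_j$ are positive, this follows from $xy-\lfloor x\rfloor_b\lfloor y\rfloor_b\le2^{1-b}$ for $x,y\in[0,1]$. Otherwise $U_B[i,k]U_C[k,j]=0$. For $\rho_i=0$ this is Lemma~\ref{lem:predict}, and in the remaining cases it follows from the definitions.

There are at most $gn$ contributions to $(A,i,j)$, and each is at most $M_A[i,j]$. Therefore
\[
L_A[i,j]\le gn\,2^{-b}M_A[i,j]+2^{1-b}\sum_{(I,K,J)}|K|\sum_{A\pto BC}p\,\rho_i\gamma_j,
\]
where $(I,K,J)$ ranges over the calls with $(i,j)\in I\times J$. Multiply by $O_A[i,j]$ and sum over $A$, $i$, $j$ and $X$, as in Lemma~\ref{lem:propagate}.

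By~\eqref{eq:count} and~\eqref{eq:mass}, the first part sums to at most $2gn^22^{-b}$. For the second part, fix $(i,j)$ and a call. The weight $O_A[i,j]$ does not depend on $X[i\dd j)$. So Lemma~\ref{lem:scale}, the bound $\sum_{A\to BC}p\le1$ for each $A$, and Lemma~\ref{lem:context} give
\[
\sum_X\sum_AO_A[i,j]\sum_{A\pto BC}p\,\rho_i\gamma_j
\le16|I|\sum_A\ \sum_{X[0\dd i),\,X[j\dd n)}O_A[i,j]\le16n .
\]
For fixed $(i,j)$, the sets $K$ partition $(i\dd j)$, so their sizes sum to at most $n$. There are at most $n^2$ pairs $(i,j)$, so the second part sums to at most $32n^42^{-b}$.
\end{proof}

\subsection{Running Time}

A contribution is a power of two times an integer of at most $3b+\log_2n+1$ bits. The contributions kept by $\finalize$ are within a factor $2^b$ of each other, so their exact sum has $\Oh(b)$ significant bits. In particular, the precision does not grow along the recursion.

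The exponents are small too. A positive term is at least a quarter of the right side of~\eqref{eq:term}, so a positive entry of $U_A$ is at least $2^{-\Oh(bn)}$. A positive value of $R_A$ is at least $2^{-\Oh(bn^2)}$. Thus all exponents have $\Oh(\log(nb))$ bits.

The calls to $\prefix$ and $\finalize$ take $\Ot(gn^2b)$ time in total. An update on intervals of length $m$ multiplies at most $g$ pairs of matrices with $\Oh(b)$-bit integer entries, in $\Ot(gm^{\omega+o(1)}b)$ time. By Lemma~\ref{lem:schedule}(c), the total is $\Ot(gn^{\omega+o(1)}b)$. We keep all contributions and all matrices $\tF,\tQ$, which amounts to $\Oh(gn^2\log n)$ numbers.

\section{Parse Trees and Marginals}

From now on, set the terms of discarded contributions to zero. Then $U_A[i,j]=\sum_{e,k}t_e(i,k,j)$ holds exactly for $j-i\ge2$, where $e$ ranges over the binary productions of $A$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
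Let $P$ again denote the weights of the input grammar. Rounding only lowers weights, so $\tP(X)\le P(X)$. By Lemma~\ref{lem:round} and Proposition~\ref{prp:loss}, the total loss is at most $(32n^4+4gn^2)2^{-b}\le\delta$. The running time was bounded above. Assume now that $\tP(X)>0$.

\emph{Sampling.} Start at $(S,0,n)$. At $(A,i,j)$ with $j-i\ge2$, choose a production $e$ and a split point $k$ with probability $t_e(i,k,j)/U_A[i,j]$, and recurse on both children. Their entries are positive by~\eqref{eq:term}. At $(A,i,i+1)$, choose a production $A\to X[i]$ with probability proportional to its rounded weight. Selecting first a contribution and then $k$ takes $\Ot((g+n)b)$ expected time per node.

Let $\tilde\mu$ be the resulting distribution. Induction on the tree, using~\eqref{eq:term}, gives $\tP(X)\tilde\mu(T)\le P(T)$. Equivalently, $\mu_X(T)\ge(1-\Delta(X))\tilde\mu(T)$ for every $T$. So the total variation distance is at most $\Delta(X)$.

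\emph{Marginals.} It suffices to compute the marginals $\nu_A[i,j]$ of $\tilde\mu$ with additive error $\delta$. Initialize $\nu_S[0,n]=1$ and all other entries to zero, and go through the calls $\update(I,K,J)$ in reverse order. By Lemma~\ref{lem:schedule}(b), the block $\nu_A[I,J]$ is complete when the call is reached. For each production $A\pto BC$, put
\[
W[i,j]=\Bigl\lfloor\nu_A[i,j]\cdot\frac{p\,\rho_i\gamma_j}{U_A[i,j]}\Bigr\rfloor_b
\]
if its contribution to $(A,i,j)$ is positive and was kept, and $W[i,j]=0$ otherwise. Add $\tF\circ(W\tQ^{\top})$ to $\nu_B[I,K]$, and add $\tQ\circ(\tF^{\top}W)$ to $\nu_C[K,J]$, where $\circ$ is the entrywise product.

Without the rounding, $W[i,j]\tF[i,k]\tQ[k,j]$ is the probability that the sampler makes this split, so the result would be exact. Rounding $W[i,j]$ removes at most $2^{-b}|K|$ of this probability. In total it removes at most $gn^32^{-b}\le\delta$. The recurrence is linear, and a given span occurs at most once below a split. Hence no marginal drops by more than $\delta$.

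Finally, a positive entry of $\tF\tQ$ is at least $2^{-2b}$, and a kept contribution is at most $U_A[i,j]$. So $W[i,j]\le2^{2b}$, and the new products again involve $\Oh(b)$-bit integers. The reverse pass thus has the same running time as the forward pass.
\end{proof}

\section{Conditioning on the Length}

For a fixed grammar we can make the length $n$ likely without changing the distribution conditioned on it. We use the standard exponential tilting and renormalization of weighted grammars~\cite{Chi99}, together with the following consequence of a theorem on positive polynomial systems.

\begin{fact}[Banderier and Drmota~\cite{BD15}]\label{fct:bd}
For every weighted grammar there is an integer $q\ge1$ such that each residue class modulo $q$ satisfies one of two alternatives. Either $Z_S(\ell)=0$ for all large $\ell$ in the class, or $Z_S(\ell)=\Theta(\ell^{\alpha}\sigma^{-\ell})$ for all large $\ell$ in the class, where $\alpha\in\mathbb{R}$ and $\sigma>0$ depend only on the class.
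\end{fact}

\begin{lemma}\label{lem:tilt}
Fix a weighted grammar with rational weights. For every large $n$ with $Z_S(n)>0$, one can construct in $\Ot(n^2)$ time a stochastic grammar of constant size with the following property. Its parse trees with $n$ leaves are those of the original grammar, with annotated labels and with weights $\theta P(T)$, where $\theta$ does not depend on $T$ and $\theta Z_S(n)\ge n^{-\Oh(1)}$.
\end{lemma}
\begin{proof}
Annotate each nonterminal with the length of its yield modulo $q$, and start from $(S,n\bmod q)$. Delete the nonterminals that occur in no parse tree of positive weight. For this grammar, let $z_A(x)=\sum_\ell Z_A(\ell)x^\ell$, and take $\alpha,\sigma$ from Fact~\ref{fct:bd}.

The number $\sigma$ is the radius of convergence of an algebraic series with rational coefficients, so it is a fixed algebraic number. We can therefore compute a rational $x\in[\sigma(1-\frac2n),\sigma(1-\frac1n)]$ with $\Oh(\log n)$ bits. Put $y=\sigma(1-\frac1{2n})$. Then $Z_S(n)x^n=\Omega(n^\alpha)$ and $z_S(y)=n^{\Oh(1)}$. Each nonterminal has a fixed subtree and occurs in a fixed context, so
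\[
\Omega(1)\le z_A(x)\le z_A(y)=\Oh(z_S(y)).
\]
The terms of $z_A(x)$ with $\ell>h$ sum to at most $(x/y)^hz_A(y)$. This is at most $n^{-2}z_A(x)$ for some $h=\Oh(n\log n)$. Computing the first $h$ coefficients in floating point takes $\Ot(n^2)$ time and gives numbers $\tilde z_A$ with $\tilde z_A\le z_A(x)\le(1+\frac1n)\tilde z_A$.

Give the productions $A\pto BC$ and $A\pto a$ the respective weights
\[
\frac{p\,\tilde z_B\tilde z_C}{(1+\frac1n)\tilde z_A}
\qquad\text{and}\qquad
\frac{p\,x}{(1+\frac1n)\tilde z_A}.
\]
The numerators for a given $A$ sum to at most $z_A(x)$, so the new grammar is stochastic. On a tree with $n$ leaves the factors telescope to $\theta=x^n/(\tilde z_S(1+\frac1n)^{2n-1})$. Hence $\theta Z_S(n)\ge n^{-\Oh(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Small $n$ are handled exactly. For large $n$, apply Theorem~\ref{thm:main} to the grammar of Lemma~\ref{lem:tilt}, with an inverse-polynomial $\delta\le\frac12n^{-2c}\theta Z_S(n)$. By~\eqref{eq:mean} and Markov's inequality, $\Delta(X)\le\frac12n^{-c}$ with probability at least $1-n^{-c}$. The two grammars have the same posteriors. Dividing the estimate by $\theta$, to relative precision $\frac12n^{-c}$, gives $P(X)$.
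\end{proof}

\section{Scored Parsing and Language Edit Distance}

Given its yield, the generating tree is itself a sample from the posterior. A few further samples are therefore likely to include one that is as good.

\begin{theorem}\label{thm:score}
Let $\G$ be a stochastic grammar of size $g$ with $Z_S(n)\ge\pi>0$, and let $s$ be any real function on parse trees. Draw a tree $T^*$ with $n$ leaves with probability proportional to $P(T^*)$. Given $\G$, $\pi$, $\eps\in(0,1)$ and the yield $X$ of $T^*$, we can list at most $\lceil2/\eps\rceil$ parse trees of $X$ in expected time
\[
\Ot\Bigl(\bigl(gn^{\omega+o(1)}+n(n+g)/\eps\bigr)\log\tfrac{2}{\eps\pi}\Bigr)
\]
so that, with probability at least $1-\eps$, one of them has score at most $s(T^*)$.
\end{theorem}
\begin{proof}
Let $m=\lceil2/\eps\rceil$. Apply Theorem~\ref{thm:main} with $\delta=\eps\pi/(2m)$, and draw $m$ samples unless $\tP(X)=0$. If the samples came from $\mu_X$, then they and $T^*$ would be independent and identically distributed given $X$. The probability that $T^*$ is strictly better than all of them would be at most $1/(m+1)\le\eps/2$. By~\eqref{eq:mean}, using the actual sampler adds at most $m\,\mathbb{E}[\Delta(X)]\le\eps/2$.
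\end{proof}

For a fixed grammar, Lemma~\ref{lem:tilt} lets us take $\pi=n^{-\Oh(1)}$. With $s(T)=-\log P(T)$, the theorem gives a parse that is at least as likely as the true one.

We next turn to edit distance. A \emph{channel} replaces each symbol $a$ of a word, independently, by a random string $c$ of length at most $2$. We charge $\ed(a,c)$ edits for this replacement, where $\ed$ is the edit distance. We assume that each symbol is deleted with probability at most $\frac14$.

\begin{corollary}\label{cor:led}
Fix the productions of a grammar $\G$ and a constant $\eps>0$. The probabilities of $\G$ and of the channel are $\Oh(\log n)$-bit rationals given as input. A word generated by $\G$ passes through the channel. Condition on the received string $X$ having length $n$, and assume that this event has probability at least $n^{-\Oh(1)}$. In $n^{\omega+o(1)}$ expected time, with probability at least $1-\eps$, we can find a word $Y$ in the language of $\G$ such that $\ed(X,Y)$ is at most the number of edits made by the channel.
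\end{corollary}
\begin{proof}
Replace each production $A\pto a$ by productions $A\to c$, one for each string $c$ of length at most $2$. Such a production has weight $p\cdot\Pr[a\text{ becomes }c]$ and score $\ed(a,c)$, and it remembers $a$. A two-letter right side is written with fresh nonterminals that each generate one letter with probability $1$. All other productions have score $0$. The resulting grammar $\G_1$ describes the source and the channel together. We remove its empty productions in the usual way~\cite{AMP99}.

Let $e_A$ be the probability that $A$ generates a finite tree with empty yield, and let $d_A$ be the total weight of its empty productions. The vector $e$ is the limit, starting from zero, of the iteration $e_A\mapsto d_A+\sum_{A\to BC}p\,e_Be_C$. This map sends $[0,\frac14]$-valued vectors to such vectors and contracts the maximum norm on them by $\frac12$. Define
\[
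E[A,A']=\sum_{A\pto A'C}p\,e_C+\sum_{A\pto CA'}p\,e_C,\qquad E^*=\sum_{t\ge0}E^t,\qquad z_A=1-e_A .
\]
The rows of $E$ sum to at most $\frac12$, and $z_A\ge\frac34$. So all these numbers can be computed to $\Oh(\log n)$ bits in polylogarithmic time.

For a right side $R$, let $z(R)$ be the product of $z_B$ over its nonterminals $B$. For each $A$ and each non-empty production $A'\pto R$ of $\G_1$, let $\G_2$ have a production $A\to R$ of weight $E^*[A,A']\,p\,z(R)/z_A$. To see that $\G_2$ is stochastic, put $f_A=\sum p\,z(R)$, summed over the non-empty productions of $A$ in $\G_1$. The identity $1-e_Be_C=z_Bz_C+z_Be_C+e_Bz_C$ gives $z\ge f+Ez$, and hence $z\ge E^*f$, as required.

A tree of $\G_1$ with non-empty yield contracts to a tree of $\G_2$: remove the subtrees with empty yield and merge the unary chains. Each production of $\G_2$ stands for a set of \emph{fragments}, namely the chains from $A$ to $A'$ with their removed subtrees, followed by $A'\to R$. The factors $z$ telescope, so the trees contracting to a given tree $T$ have total probability $z_S$ times the weight of $T$ in $\G_2$. Conditioned on length $n$, the contracted true tree is therefore distributed as in Theorem~\ref{thm:score}, with $\pi=n^{-\Oh(1)}$.

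Score each production of $\G_2$ by its cheapest fragment, allowing productions of weight zero. These fragments depend only on the fixed productions of $\G$. The contracted true tree has score at most the number of edits made by the channel. Theorem~\ref{thm:score} finds a tree of no larger score. Expanding its productions into their cheapest fragments, and reading off the remembered symbols, gives $Y$.
\end{proof}

The noise rate in Corollary~\ref{cor:led} may depend on $n$ in any way. For substitution noise the length is unchanged, so Lemma~\ref{lem:tilt}, applied to the source, removes the assumption on its probability.

\section{Lower Bound}

We finish by showing what a worst-case version of Theorem~\ref{thm:main} would imply. The index splitting is Lee's~\cite{Lee02}, and the encoding of edge weights by probabilities follows~\cite{KS}.

\begin{proposition}\label{prp:lb}
Suppose that $P(X)$ can be approximated within a factor of $2$ in $\Ot(gn^\tau)$ time, for every string and every stochastic grammar whose weights are powers of two with polynomially bounded exponents. Then the minimum weight of a triangle in an $m$-vertex graph with polynomially bounded integer weights can be computed in $\Ot(m^{2+\tau/3})$ time.
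\end{proposition}
\begin{proof}
After padding and shifting, we need the minimum $s^*$ of $w_1[i,k]+w_2[k,j]+w_3[i,j]$, where the weights are non-negative and $m=d^3$ for a power of two $d$. Write each index as $i=(i_1,i_2)\in[1\dd d^2]\times[1\dd d]$. Let $X$ consist of $n=3d+3$ distinct letters, and put
\[
x_i=i_2,\qquad y_k=d+1+k_2,\qquad z_j=2d+2+j_2 .
\]
Using $\Oh(d^2)$ productions, let a nonterminal $W_{u,v}$ generate $X[u\dd v)$ with probability $1$, for all $0\le u<v\le n$. Let $\lambda=3\log_2m+3$. For all $i,k,j$, include the following productions, without repeating those of the third kind:
\[
\begin{array}{ll}
A_{i_1,k_1}\to W_{x_i,x_i+1}\,W_{x_i+1,y_k} & \text{with weight }d^{-2}2^{-\lambda w_1[i,k]},\\[2pt]
B_{k_1,j_1}\to W_{y_k,y_k+1}\,W_{y_k+1,z_j} & \text{with weight }d^{-2}2^{-\lambda w_2[k,j]},\\[2pt]
C_{i_1,j_1}\to A_{i_1,k_1}\,B_{k_1,j_1} & \text{with weight }d^{-2},\\[2pt]
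D_{i,j}\to C_{i_1,j_1}\,W_{z_j,n} & \text{with weight }1,\\[2pt]
S\to W_{0,x_i}\,D_{i,j} & \text{with weight }m^{-2}2^{-\lambda w_3[i,j]}.
\end{array}
\]
Each kind has $m^2$ productions, and the grammar is stochastic. The letters of $X$ are distinct, so a tree has yield $X$ exactly when the endpoints of its consecutive pieces agree. The parse trees of $X$ thus correspond to the triples $(i,k,j)$, and
\[
m^4P(X)=\sum_{i,k,j}2^{-\lambda(w_1[i,k]+w_2[k,j]+w_3[i,j])}\in\bigl[2^{-\lambda s^*},\ m^32^{-\lambda s^*}\bigr].
\]
Since $2^\lambda>4m^3$, a factor-$2$ approximation determines $s^*$. The running time is $\Ot(m^2\cdot m^{\tau/3})$.
\end{proof}

For $\tau=9/4+o(1)$ this would give $m^{2.75+o(1)}$ time, well below the bounds of~\cite{AV26,SY26,EZ26}.

\end{document}
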